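\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\f}[1]{\mathfrak{#1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\sh}{\mathbin{\#}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Families of Einstein metrics]{Continuous families of indefinite Einstein metrics on simple Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every simple Lie group $G$ of sufficiently large dimension carries a family of left-invariant pseudo-Riemannian Einstein metrics of nonzero scalar curvature which depends on at least $(\dim G)/800$ parameters, and in which each metric is locally homothetic to only finitely many others. For compact $G$ these metrics are Lorentzian. On $\mathrm{SO}(2n)$, with $n\ge16$ congruent to $1$ or $4$ modulo $12$, there is such a family with $n(n-13)/12$ parameters. The metrics come from complex $4$-forms that act isometrically on $2$-forms, and the parameters are phases attached to the blocks of a Steiner system.
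\end{abstract}

\subjclass{53C25, 53C30, 53C50, 05B05}
\keywords{Left-invariant Einstein metrics, Lorentzian metrics, Steiner systems}
\maketitle

\section{Introduction}

For a left-invariant metric on a simple Lie group $G$, the Einstein condition is a system of algebraic equations, and the Killing form $\beta$ is always a solution. D'Atri and Ziller \cite{DZ} produced further Riemannian solutions on all compact simple groups of dimension greater than $3$. Indefinite solutions on compact groups have been much harder to find. Gibbons, L\"u and Pope \cite{GLP} obtained one of signature $(6,2)$ on $\mathrm{SU}(3)$, and pointed out that their search had turned up no Lorentzian metric. A Lorentzian one on $\mathrm{SU}(3)$ was later found by Coquereaux \cite{Coq}.

Derdzinski and Gal \cite{DG} posed the problem of classifying all left-invariant pseudo-Riemannian Einstein metrics on simple Lie groups. Among the Levi-Civita connections of such metrics, they determined the connected component containing that of $\beta$. It can have positive dimension, but it consists of finitely many adjoint orbits, and so represents finitely many geometries. What a classification could look like depends on the answer to the following question.
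\begin{enumerate}
\item[($*$)] \emph{Does a simple Lie group have only finitely many left-invariant Einstein metrics, up to homothety and isometry?}
\end{enumerate}
For positive-definite metrics on compact groups this is a well-known open problem. B\"ohm, Wang and Ziller \cite{BWZ} showed that the invariant Riemannian Einstein metrics of unit volume on a compact homogeneous space form a compact set. They conjectured finiteness when the isotropy summands are pairwise inequivalent; see \cite{BF} for recent progress. Continuous families do occur on solvable groups \cite{Heb}, but we know of no earlier example on a simple group, in any signature.

In this paper we show that the answer to ($*$) is negative for \emph{all but finitely many} simple Lie algebras, real or complex. Our main result, Theorem~\ref{main}, provides on every simple Lie group $G$ of large dimension a family of left-invariant Einstein metrics with at least $(\dim G)/800$ essential parameters. On compact groups a single timelike direction suffices. In particular, $\mathrm{SO}(N)$, $\mathrm{SU}(N)$ and $\mathrm{Sp}(N)$ admit left-invariant Lorentzian Einstein metrics for every large $N$. Being compact and homogeneous, these Lorentzian manifolds are geodesically complete \cite{Mar}.

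Theorem~\ref{main} is proved by a limit argument, which does not say how large $\dim G$ must be. For an infinite sequence of orthogonal groups we solve the equations directly (Theorem~\ref{orth}). The number of parameters is then asymptotic to $(\dim G)/24$, and the first case is a four-parameter family on $\mathrm{SO}(32)$.

The positive-definite case of ($*$) is not settled here; cf.\ Remark~\ref{sign}.

\section{Outline of the main argument}

A compact classical Lie algebra $\f g$ of large rank contains $\f{so}(2n)=\f u(n)\oplus\f p$, where $\f p\cong\Lambda^2\C^n$ and $n$ is comparable to the rank. A $4$-form $\Omega\in\Lambda^4\C^n$ acts on $\f p$ as an antilinear self-adjoint operator $J$. We call $\Omega$ \emph{isometric} if $J^2=\Id$. Every Steiner system of $4$-element blocks on $n$ points gives a torus of isometric forms, of dimension $n(n-1)/12$, and only $n$ of its dimensions are accounted for by the unitary group.

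We consider metrics which are $\mathrm U(n)$-invariant except that they take different values on the two eigenspaces $\f p_\pm$ of $J$. The crucial step (Theorem~\ref{clos}) is that the Einstein condition for such a metric is a system of at most nine equations \emph{which does not depend on $\Omega$}. One solution with different values on $\f p_+$ and $\f p_-$ therefore yields an Einstein metric for every isometric $\Omega$.

To find such a solution we make the centre of $\f u(n)$ timelike and very short. Its adjoint action interchanges $\f p_+$ and $\f p_-$, and the resulting term in the Ricci tensor cancels the one that would otherwise force the two values to agree. After a rescaling, the system converges, as the rank grows, to a system with an explicit nondegenerate solution (Sections~\ref{asy} and~\ref{ex}).

The noncompact and complex groups are reached by complexification (Section~\ref{rf}). The parameters are essential because of a general fact: on a semisimple group, a local isometry class of left-invariant metrics is a finite union of adjoint orbits (Section~\ref{li}).

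\section{The Ricci tensor and a symmetric pairing}

Let $\f g$ be a real or complex semisimple Lie algebra, and set $Q=-\beta$. Left-invariant metrics have the form $\gamma=Q(A\,\cdot\,,\cdot\,)$, with $A$ invertible and $Q$-self-adjoint. For self-adjoint $A,B$ we define the self-adjoint operator $A\sh B$ by
\begin{equation}\label{pair}
Q((A\sh B)v,w)=-\tr[(\ad v)A(\ad w)B].
\end{equation}
Up to sign, this is one of the pairings in \cite[Section 9]{DG}. It is equivariant under automorphisms of $\f g$, and $\Id\sh\Id=\Id$. Total skew-symmetry of $Q([u,v],w)$ shows that
\begin{equation}\label{sym}
\tr[(A\sh B)C]\ \text{ is symmetric in }A,B,C.
\end{equation}
If $\f g$ is compact and $P$ is the orthogonal projection onto a subspace, then
\begin{equation}\label{cas}
P\sh B=-\textstyle\sum_e(\ad e)B(\ad e),
\end{equation}
with $e$ ranging over a $Q$-orthonormal basis of that subspace.

\begin{lem}\label{ric}
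The Ricci tensor of $\gamma=Q(A\,\cdot\,,\cdot\,)$ is $\rho=Q(R\,\cdot\,,\cdot\,)$, where
\begin{equation}\label{rf0}
4R=2\,\Id-2A\sh A^{-1}+A(A^{-1}\sh A^{-1})A.
\end{equation}
\end{lem}

\begin{proof}
Let $a=\ad v$ and $b=\ad Av$. By the Koszul formula, the operator $\nabla v$ sending $u$ to $\nabla_uv$ equals $(A^{-1}aA-a-A^{-1}b)/2$. As $\f g$ is unimodular, $\rho(v,v)=-\tr(\nabla v)^2$, cf.\ \cite[Lemma 6.1(d)]{DG}. Taking adjoints gives $\tr aA^{-1}b=\tr bA^{-1}a$. Hence
\[
4\rho(v,v)=-2\tr a^2+2\tr aA^{-1}aA-\tr bA^{-1}bA^{-1},
\]
which is \eqref{rf0}.
\end{proof}

Now let $\f g$ be compact, with a $Q$-orthogonal decomposition into summands indexed by $i$, of dimensions $d_i$ and with projections $P_i$. Suppose that
\begin{equation}\label{table}
P_j\sh P_k=\textstyle\sum_i s_{ijk}P_i\quad\text{for some constants }s_{ijk}.
\end{equation}
For a unit vector $v$ in the $i$th summand, \eqref{cas} gives
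\begin{equation}\label{sval}
s_{ijk}=\textstyle\sum_e|P_k[v,e]|^2,
\end{equation}
where $e$ ranges over an orthonormal basis of the $j$th summand. Thus $s_{ijk}\ge0$ and $\sum_{j,k}s_{ijk}=1$, while $d_is_{ijk}$ is symmetric in $i,j,k$. Lemma~\ref{ric} shows that, for $A=\sum_ix_iP_i$ with nonzero real $x_i$, one has $4\rho=r_i\gamma$ on the $i$th summand, where
\begin{equation}\label{ri}
r_i=\sum_{j,k}s_{ijk}\,\varphi(x_i,x_j,x_k),\qquad
\varphi(a,b,c)=\frac{a^2-(b-c)^2}{abc}.
\end{equation}
Distinct summands are $\rho$-orthogonal, so $\gamma$ is Einstein if and only if all the $r_i$ are equal. For decompositions into isotropy summands, formula \eqref{ri} is classical \cite{WZ,PS}.

\section{Locally isometric left-invariant metrics}\label{li}

The next lemma uses the rigidity of homomorphisms from semisimple Lie algebras, in the manner of Nijenhuis and Richardson \cite{NR}. The facts on semi-algebraic sets needed here and below can be found in \cite{BCR}.

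\begin{lem}\label{fin}
Let $\gamma$ be a left-invariant metric on a connected real semisimple Lie group $G$ with Lie algebra $\f h$. The left-invariant metrics on $G$ locally isometric to $\gamma$ lie in finitely many orbits of the adjoint group.
\end{lem}

\begin{proof}
Let $\f i$ be the finite-dimensional Lie algebra of germs of Killing fields of $\gamma$ at the identity $o$. Denote by $\mathcal P$ the set of homomorphisms $\iota:\f h\to\f i$ for which $v\mapsto\iota(v)_o$ is bijective, and set $\gamma_\iota(v,w)=\gamma(\iota(v)_o,\iota(w)_o)$.

If a left-invariant metric $\gamma'$ is locally isometric to $\gamma$, then, by homogeneity, some local isometry between them fixes $o$. It carries the right-invariant vector fields, which are Killing fields of $\gamma'$, into $\f i$. So $\gamma'=\gamma_\iota$ for some $\iota\in\mathcal P$.

Being semi-algebraic, $\mathcal P$ is a finite union of connected submanifolds on each of which the linear map $\f i\ni Z\mapsto[Z,\iota(\cdot)]$ has constant rank. Along a smooth curve in one of them, $\dot\iota$ is a $1$-cocycle. By Whitehead's lemma, $\dot\iota=[Z,\iota(\cdot)]$, and $Z$ may be chosen to depend smoothly on the parameter. Write $Z=Z_0+\iota(Y)$ with $Y\in\f h$ and $(Z_0)_o=0$. For $W\in\f i$ we have $[Z_0,W]_o=-(\nabla_WZ_0)_o$, and $\nabla Z_0$ is skew-adjoint. Therefore
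\[
\dot\gamma_\iota(v,w)=\gamma_\iota([Y,v],w)+\gamma_\iota(v,[Y,w]),
\]
and $\gamma_\iota$ stays in one adjoint orbit.
\end{proof}

\section{Isometric four-forms and Steiner systems}\label{st}

For $\Omega\in\Lambda^4\C^n$, define $J_\Omega:\Lambda^2\C^n\to\Lambda^2\C^n$ by
\[
(J_\Omega v)_{ab}=\textstyle\sum_{c<d}\Omega_{abcd}\,\overline{v_{cd}}.
\]
This operator is antilinear, and self-adjoint for the real part of the Hermitian product. The assignment $\Omega\mapsto J_\Omega$ is $\mathrm U(n)$-equivariant. We say that $\Omega$ is \emph{isometric} if $J_\Omega^2=\Id$, that is,
\begin{equation}\label{iso}
\textstyle\sum_{c<d}\Omega_{abcd}\,\overline{\Omega_{a'b'cd}}
=\delta_{aa'}\delta_{bb'}-\delta_{ab'}\delta_{ba'}.
\end{equation}

\begin{lem}\label{two}
The quadratic form $\f u(n)\ni Y\mapsto|Y\Omega|^2$ is the same for all isometric $\Omega$, and it is $\mathrm U(n)$-invariant.
\end{lem}

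\begin{proof}
On $(\C^n)^{\otimes4}$, $Y$ acts as a sum of four operators, each involving one factor. Its square is thus a sum of operators involving at most two factors. Consequently, $|Y\Omega|^2=-\langle Y^2\Omega,\Omega\rangle$ depends on $\Omega$ only through the left-hand side of \eqref{iso}. Invariance follows, since $\mathrm U(n)$ preserves the set of isometric forms.
\end{proof}

A \emph{Steiner system} on $\{1,\dots,n\}$ will mean a family $\mathcal S$ of $4$-element subsets, called blocks, such that every pair of points lies in exactly one block. There are $n(n-1)/12$ blocks. By Hanani's theorem \cite{Han}, a Steiner system exists whenever $n\equiv1$ or $4\pmod{12}$.

Let $n\ge16$, and let $e_S\in\Lambda^4\C^n$ be the exterior product, in increasing order, of the standard basis vectors indexed by $S$. Then
\begin{equation}\label{omz}
\Omega_z=\textstyle\sum_{S\in\mathcal S}z_Se_S\ \text{ is isometric whenever all }|z_S|=1.
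\end{equation}
In fact, $J_{\Omega_z}$ sends $e_a\wedge e_b$ to $\pm z_S\,e_c\wedge e_d$, and $e_c\wedge e_d$ to $\pm z_S\,e_a\wedge e_b$ with the same sign, where $S=\{a,b,c,d\}$ is the block containing $a,b$. Condition \eqref{iso} and its relation to designs also appear in the study of maximally entangled states of fermions \cite{Gio}.

Choose a set $\mathcal S_0$ of $n$ blocks whose indicator vectors span the same subspace of $\R^n$ as those of all blocks. The torus
\begin{equation}\label{torus}
\mathcal Z=\{z\in\mathrm U(1)^{\mathcal S}:z_S=1\text{ for }S\in\mathcal S_0\}
\end{equation}
has dimension $n(n-13)/12$.

\begin{lem}\label{trans}
If $\dot z$ is tangent to $\mathcal Z$ at $z$, and $\sum_S\dot z_Se_S=Y\Omega_z$ for some $Y\in\f{gl}(n,\C)$, then $\dot z=0$.
\end{lem}

\begin{proof}
An off-diagonal entry of $Y$ changes one index of $e_S$, and no two blocks have three points in common. Comparing the coefficients of $e_S$, we get $\dot z_S=z_S\sum_{a\in S}Y_{aa}$. The last sum vanishes for $S\in\mathcal S_0$, and hence for all $S\in\mathcal S$.
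\end{proof}

\section{A decomposition of the compact classical Lie algebras}\label{dec}

From now on $\F$ is $\R$, $\C$ or $\HH$, with $\delta=\dim_\R\F$, and $\f g$ is $\f{so}(N)$, $\f{su}(N)$ or $\f{sp}(N)$, realized by skew-Hermitian matrices over $\F$. With traces taken in the real vector space $\F^N$,
\begin{equation}\label{kil}
Q(v,w)=-K_N\tr vw,\qquad K_N=N+2-4/\delta.
\end{equation}
Write $N=m+l$, where $m=2n\ge32$. We assume that $l\ge5$, or else that $l=0$ and $\F=\R$. The block structure gives
\[
\f g=\f k\oplus\f l\oplus\f e,\qquad \f k=\f{so}(m)\oplus\f s .
\]
Here $\f l$ is $\f{so}(l)$, $\f{su}(l)$ or $\f{sp}(l)$ in the lower right corner, $\f e$ consists of the off-diagonal blocks, and $\f k$ is the centralizer of $\f l$. The subalgebra $\f{so}(m)$ consists of the real matrices in the upper left corner. Its complement $\f s$ is $\operatorname{Im}\F\otimes S^2\R^m$, except that, for $\F=\C$, the element $\mathrm i\otimes\Id$ is replaced by its traceless part in $\f{u}(N)$.

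Identify $\R^m$ with $\C^n$, and let $I\in\f{so}(m)$ be the complex structure. Under $\mathrm U(n)$,
\[
\f{so}(m)=\f x\oplus\f u\oplus\f p,\qquad \f s=\f z\oplus\f u'\oplus\f p',
\]
where
\[
\begin{array}{lll}
\f x=\R I,&\f u=\f{su}(n),&\f p\cong\Lambda^2\C^n,\\[2pt]
\f z\cong\operatorname{Im}\F,\quad&\f u'\cong\operatorname{Im}\F\otimes\f{su}(n),\quad&\f p'\cong\operatorname{Im}\F\otimes S^2\C^n .
\end{array}
\]
Summands equal to zero are disregarded throughout.

Let $\Gamma$ be the group of automorphisms of $\f g$ generated by $\mathrm U(n)$, the connected group with Lie algebra $\f l$, and the group $\operatorname{Aut}\F$ of $\R$-algebra automorphisms of $\F$, acting entrywise. The summands
\begin{equation}\label{eight}
\f x,\ \f u,\ \f p,\ \f z,\ \f u',\ \f p',\ \f l,\ \f e
\end{equation}
are irreducible and pairwise inequivalent under $\Gamma$. To see this, note that $\operatorname{Aut}\F$ acts on $\operatorname{Im}\F$ nontrivially and absolutely irreducibly when $\F\ne\R$, and that $\f e=\R^m\otimes_\R\F^l$, with $\F^l$ absolutely irreducible under the last two groups together. The space $\mathcal A$ of $\Gamma$-invariant self-adjoint operators is thus spanned by the projections onto \eqref{eight}.

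We regard $J_\Omega$ as an operator on $\f g$, equal to zero on $\f p^\perp$. For isometric $\Omega$ it splits $\f p$ into eigenspaces $\f p_\pm$, with projections $P_\pm=(P_{\f p}\pm J_\Omega)/2$. As $J_\Omega$ is antilinear,
\begin{equation}\label{swap}
\ad I\text{ interchanges }\f p_+\text{ and }\f p_-,\quad\text{and}\quad d_+=d_-=n(n-1)/2.
\end{equation}

A vector in $\f g^\C$, or an operator on $\f g^\C$, is said to have \emph{charge} $k$ if $I$ acts on it by the scalar $\mathrm ik$. Vectors have charges $0,\pm1,\pm2$. The operator $J_\Omega$ is the sum of two complex conjugate parts $J^+_\Omega$ and $J^-_\Omega$, of charges $4$ and $-4$, and $J^+_\Omega$ is complex-linear in $\Omega$.

\section{The crucial step in the argument}

\begin{thm}\label{clos}
For any isometric $\Omega$, the decomposition of $\f g$ into
\begin{equation}\label{nine}
\f x,\ \f u,\ \f p_+,\ \f p_-,\ \f z,\ \f u',\ \f p',\ \f l,\ \f e
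\end{equation}
satisfies \eqref{table}. The constants $s_{ijk}$ do not depend on $\Omega$, and they are unchanged when the indices $+$ and $-$ are interchanged.
\end{thm}

\begin{proof}
The projections onto \eqref{nine} span $\mathcal A\oplus\R J$, where $J=J_\Omega$. By equivariance, $\mathcal A\sh\mathcal A\subset\mathcal A$. Two kinds of products remain.

First, let $P\in\mathcal A$. The self-adjoint operators of charge $4$ form the second symmetric power of $\Lambda^2\C^n\oplus(\operatorname{Im}\F\otimes S^2\C^n)$. Those fixed by $\operatorname{Aut}\F$ form the $\mathrm U(n)$-module
\[
S^2(\Lambda^2\C^n)\oplus S^2(S^2\C^n),
\]
the second summand being absent for $\F=\R$. This module contains $\Lambda^4\C^n$ exactly once. By Schur's lemma, $P\sh J^+_\Omega=cJ^+_\Omega$ for all $\Omega\in\Lambda^4\C^n$, with a constant $c$ depending only on $P$. From \eqref{sym},
\[
c\tr J^+J^-=\tr[(P\sh J^+)J^-]=\tr[(P\sh J^-)J^+]=\bar c\,\tr J^+J^- .
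\]
Since $2\tr J^+J^-=\tr J^2\ne0$, the constant $c$ is real, and $P\sh J=cJ$.

Secondly, we consider $J\sh J$. By \eqref{pair}, $Q((J\sh J)v,w)$ involves $v$ only through $P_{\f p}(\ad v)P_{\f p}$. As $[\f p,\f p]\subset\f u(n)$, it follows that $J\sh J$ vanishes on $\f u(n)^\perp$. For $Y\in\f u(n)$, let $a$ be the restriction of $\ad Y$ to $\f p$. Using $J^2=\Id$ on $\f p$, we obtain
\[
Q((J\sh J)Y,Y)=-\tr aJaJ=-\tr a^2-\tfrac12\tr\,[a,J]^2 .
\]
Here $[a,J]=J_{Y\Omega}$, so $\tr\,[a,J]^2$ is a fixed multiple of $|Y\Omega|^2$. By Lemma~\ref{two}, $J\sh J$ is $\mathrm U(n)$-invariant and independent of $\Omega$. It is therefore a fixed combination of $P_{\f x}$ and $P_{\f u}$.

This proves \eqref{table}, with constants independent of $\Omega$. The last assertion follows on replacing $\Omega$ by $-\Omega$.
\end{proof}

The constants with an index $\f x$ are easily listed. Let $X$ be the unit vector $I/|I|$. By \eqref{kil}, $(\ad X)^2=-\nu$ on $\f p$, where
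\begin{equation}\label{nu}
\nu=4/(\delta mK_N).
\end{equation}
The operator $\ad X$ has norm $\sqrt\nu$ and preserves every summand in \eqref{eight}. In view of \eqref{swap}, the only $s_{i\f xk}$ that can be nonzero are
\begin{equation}\label{sx}
s_{+\f x-}=s_{-\f x+}=\nu,\qquad s_{i\f xi}\le\nu\quad(i\ne\pm).
\end{equation}

\section{The structure constants for large $N$}\label{asy}

In this section, and in Sections~\ref{mr}--\ref{ineq},
\begin{equation}\label{nN}
n\text{ is the largest integer with }n\le N/4\text{ and }n\equiv1\text{ or }4\!\!\pmod{12}.
\end{equation}
Thus $n>N/4-9$ and $l\ge N/2$, while $m/N\to1/2$ as $N\to\infty$. Let
\[
\mathcal H=\{\f u,\f p_+,\f p_-,\f u',\f p'\},\qquad
p_j=\lim_{N\to\infty}d_j/\dim\f k\quad(j\in\mathcal H).
\]
The $p_j$ are positive, their sum is $1$, and $p_+=p_-$.

\begin{lem}\label{lim}
Apart from those with all three indices in $\f k$, the only nonzero $s_{ijk}$ are $s_{\f l\f l\f l}$ and those with exactly two indices equal to $\f e$. As $N\to\infty$,
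\begin{enumerate}
\item[(a)] $s_{i\f zk}\to0$ and $s_{i\f xk}\to0$ for all $i,k$;
\item[(b)] $s_{\f l\f l\f l}\to1/2$, and $s_{i\f e\f e}\to1/2$ for $i\in\mathcal H\cup\{\f l\}$;
\item[(c)] $s_{\f z\f e\f e}\to1/2$ if $\F=\HH$, while $s_{\f z\f e\f e}=1$ if $\F=\C$;
\item[(d)] $s_{\f e\f l\f e}\to1/4$, and $s_{\f ej\f e}\to p_j/4$ for $j\in\mathcal H$;
\item[(e)] $\sum_ks_{ijk}\to p_j/2$ for $i,j\in\mathcal H$.
\end{enumerate}
\end{lem}

\begin{proof}
The first claim holds since $\f k\oplus\f l$ is a symmetric subalgebra and $[\f k,\f l]=0$. Unit vectors in $\f z$ or $\f x$ are matrices of operator norm $O(1/N)$, and $\dim\f z\le3$, so \eqref{sval} gives (a).

For a summand $i$ in $\f k$ or $\f l$, the number $1-s_{i\f e\f e}$ is the ratio, on that summand, of the Killing form of $\f k$ or $\f l$ to that of $\f g$. It equals $K_m/K_N$ or $K_l/K_N$, except on the centre $\f z$ of $\f k$ when $\F=\C$, where it is $0$. This yields (b) and (c). Assertion (d) follows from $s_{\f ej\f e}=d_js_{j\f e\f e}/d_{\f e}$, as $\dim\f k/d_{\f e}$ and $d_{\f l}/d_{\f e}$ tend to $1/2$.

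To prove (e), let $v$ and $e$ range over orthonormal bases of the summands $i$ and $j$, viewed as real skew-symmetric matrices of size $\delta m$. By \eqref{sval} and \eqref{kil},
\begin{equation}\label{two2}
d_i\sum_ks_{ijk}=2K_N\sum_{v,e}\tr v^2e^2-2K_N\sum_{v,e}\tr veve .
\end{equation}
The matrix $\sum_ee^2$ is a real multiple of the identity. For $j\ne\pm$, and for $\f p$ itself, this follows from $\Gamma$-invariance. The difference between the sums for $\f p_+$ and $\f p_-$ is an equivariant linear function of $J_\Omega$, and so it vanishes, as $m\times m$ matrices have no components of charge $\pm4$. Taking the trace, we find $\sum_ee^2=-d_j\Id/(\delta mK_N)$. The first term in \eqref{two2} therefore equals $2d_id_j/(\delta mK_N)$.

The sum in the second term is a complete contraction of the tensors $\sum_vv\otimes v$ and $\sum_ee\otimes e$, whose norms are $\sqrt{d_i}/K_N$ and $\sqrt{d_j}/K_N$. By the Cauchy--Schwarz inequality, that term is at most $2\sqrt{d_id_j}/K_N$ in absolute value. Dividing by $d_i$, and using $\dim\f k\sim\delta m^2/2$, we get (e).
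\end{proof}

\section{The main results}\label{mr}

Given nonzero real numbers $x_i$ indexed by \eqref{nine}, and an isometric form $\Omega$, we write
\begin{equation}\label{aom}
A_\Omega=\textstyle\sum_ix_iP_i,\qquad\gamma_\Omega=Q(A_\Omega\,\cdot\,,\cdot\,).
\end{equation}

\begin{thm}\label{exist}
Let $\f g$ be $\f{so}(N)$, $\f{su}(N)$ or $\f{sp}(N)$, with $N$ sufficiently large and $n$ as in \eqref{nN}. There exist real numbers $x_i$, with $x_{\f x}<0$, all other $x_i$ positive, and $x_+\ne x_-$, such that $\gamma_\Omega$ is a Lorentzian Einstein metric with Einstein constant $5/36$ for every isometric $\Omega\in\Lambda^4\C^n$.
\end{thm}

\begin{thm}\label{main}
Let $G$ be a connected simple real Lie group of sufficiently large dimension. There exist a torus $\mathcal Z$ with $\dim\mathcal Z\ge(\dim G)/800$, and a real-analytic embedding $z\mapsto\gamma_z$ of $\mathcal Z$ into the space of left-invariant pseudo-Riemannian metrics on $G$, such that
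\begin{enumerate}
\item[(i)] every $\gamma_z$ is Einstein, with Einstein constant $5/36$;
\item[(ii)] for each $z$, there are only finitely many $z'$ with $\gamma_{z'}$ locally homothetic to $\gamma_z$;
\item[(iii)] if $G$ is compact, the $\gamma_z$ are Lorentzian;
\item[(iv)] if $G$ is complex, the $\gamma_z$ are real parts of holomorphic Einstein metrics.
\end{enumerate}
\end{thm}

\begin{thm}\label{orth}
If $n\ge16$ and $n\equiv1$ or $4\pmod{12}$, then $\mathrm{SO}(2n)$ carries a family of left-invariant Lorentzian Einstein metrics with positive Einstein constant, parametrized by a torus of dimension $n(n-13)/12$, and having property {\rm(ii)} above.
\end{thm}

Theorem~\ref{exist} is proved in Section~\ref{ex}, Theorem~\ref{main} in Sections~\ref{rf}--\ref{ineq}, and Theorem~\ref{orth} in Section~\ref{so}.

\section{Proof of Theorem~\ref{exist}}\label{ex}

By Theorem~\ref{clos} and \eqref{ri}, we must solve the equations $r_i=5/9$, which do not involve $\Omega$. Fix $\F$, and suppose that they have no solution of the required kind for infinitely many $N$. Passing to a subsequence, we may assume that all the $s_{ijk}$, which lie in $[0,1]$, converge.

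We replace $x_{\f x},x_+,x_-$ by positive unknowns $\theta,y,\eta$, setting
\begin{equation}\label{sub}
x_{\f x}=-\tau,\quad \tau=\nu/\theta,\qquad x_\pm=ye^{\pm\ve},\quad \sinh\ve=\sqrt{\eta/d_+}.
\end{equation}
For $i\ne\f x$, let $r_i^\circ$ be the part of the sum \eqref{ri} in which $j,k\ne\f x$. The remaining terms are given by \eqref{sx}:
\begin{equation}\label{exact}
\begin{aligned}
r_i&=r_i^\circ+2s_{i\f xi}(2x_i+\tau)/x_i^2\qquad(i\ne\f x,\pm),\\
r_\pm&=r_\pm^\circ\mp4\theta\sinh2\ve+\nu\,(4/x_\pm+2\tau/y^2),\\
r_{\f x}&=8\theta\eta-\tau\textstyle\sum_{j,k}s_{\f xjk}/(x_jx_k).
\end{aligned}
\end{equation}
The last line uses $s_{\f x+-}=s_{\f x-+}=d_+\nu$ and $(x_+-x_-)^2=4y^2\sinh^2\ve$.

Let $F_N$ be the mapping which sends the unknowns to the following four groups of quantities:
\begin{enumerate}
\item[(I)] $r_i-5/9$ for $i=\f u,\f u',\f p',\f l,\f e$, and $(r_++r_-)/2-5/9$;
\item[(II)] $r_{\f z}-5/9$;
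\item[(III)] $(r_+-r_-)/(2\ve)$;
\item[(IV)] $r_{\f x}-5/9$.
\end{enumerate}
Any zero of $F_N$ with positive coordinates is a solution of the required kind.

As $N\to\infty$, the functions $\tau$ and $\ve$ tend to $0$ in $C^1$ on compact sets of positive unknowns. By the last assertion of Theorem~\ref{clos}, $r_+^\circ-r_-^\circ$ is a linear combination, with coefficients $s_{+jk}$, of fixed smooth functions that are odd in $\ve$. Each of these remains smooth after division by $\ve$. Hence $F_N$ converges in $C^1$, on compact sets, to a mapping $F$.

To describe $F$, let $\bar r_i$ be the limit of $r_i^\circ$, as a function of the $x_j$ with $j\ne\f x$. The components (I) and (II) of $F$ arise on replacing $r_i$ by $\bar r_i$ and setting $x_+=x_-=y$. The other two are
\begin{equation}\label{last}
D-8\theta\quad\text{and}\quad8\theta\eta-5/9,\qquad\text{where }\
D=\tfrac12\,\partial_\ve(\bar r_+-\bar r_-)\big|_{\ve=0}.
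\end{equation}
It suffices to exhibit a nondegenerate zero of $F$, since $F_N$ then has a zero nearby for all large $N$ in our subsequence, which is a contradiction.

Consider the point
\begin{equation}\label{base}
x_j=1\ \ (j\in\mathcal H),\qquad x_{\f l}=1,\qquad x_{\f e}=3 .
\end{equation}
These values are the large-$N$ limit of a naturally reductive Einstein metric of D'Atri and Ziller \cite{DZ}. Note that $\varphi(a,c,c)=a/c^2$ and $\varphi(c,a,c)=2/c-a/c^2$. By Lemma~\ref{lim}, the functions $\bar r_i$ with $i\ne\f z$ do not involve $x_{\f z}$, and at \eqref{base}
\[
\bar r_i=\tfrac12+\tfrac1{18}=\tfrac59\quad(i\in\mathcal H\cup\{\f l\}),\qquad
\bar r_{\f e}=\tfrac23-\tfrac19=\tfrac59 .
\]
Write $h_j=d\log x_j$ and $\bar h=\sum_{j\in\mathcal H}p_jh_j$. The differential of $\varphi$ at $(1,1,1)$ is $da-db-dc$. Therefore Lemma~\ref{lim} gives, at \eqref{base},
\begin{equation}\label{lin}
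\begin{aligned}
d\bar r_i&=\tfrac59h_i-\bar h-\tfrac19h_{\f e}\qquad(i\in\mathcal H),\\
d\bar r_{\f l}&=-\tfrac49h_{\f l}-\tfrac19h_{\f e},\\
d\bar r_{\f e}&=-\tfrac49h_{\f e}-\tfrac1{18}(\bar h+h_{\f l}).
\end{aligned}
\end{equation}
Suppose that these all vanish on some tangent vector. The first line shows that all $h_i$, for $i\in\mathcal H$, equal $\bar h$, and that $h_{\f e}=-4\bar h$. The second then gives $h_{\f l}=\bar h$, and the third reads $5\bar h/3=0$. So \eqref{base} is a nondegenerate zero of (I), which involves only the unknowns $x_{\f u},x_{\f u'},x_{\f p'},x_{\f l},x_{\f e},y$.

Next, at \eqref{base}, $\bar r_{\f z}$ equals $5x_{\f z}/9$ if $\F=\HH$, and $x_{\f z}/9$ if $\F=\C$. Thus (II) has a simple zero at $x_{\f z}=1$ or $x_{\f z}=5$, respectively.

Finally, we apply the first line of \eqref{lin} with $h_\pm=\pm1$ and all other $h_j=0$. As $p_+=p_-$, we have $\bar h=0$, and so $D=5/9$. Both functions in \eqref{last} now vanish for
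\[
\theta=5/72,\qquad\eta=1 .
\]
With the unknowns ordered as they were introduced, the Jacobian of $F$ at this zero is block triangular with invertible diagonal blocks. This completes the proof.

\begin{rem}\label{sign}
The sign of $x_{\f x}$ is forced in this construction. Since $D>0$, the first function in \eqref{last} can vanish only for $\theta>0$, that is, only if $\f x$ is timelike.
\end{rem}

\section{Proof of Theorem~\ref{main}, first part}\label{rf}

A simple real Lie algebra of large dimension is either a real form of $\f g^\C$, or $\f g^\C$ itself viewed as real, with $\f g$ as in Theorem~\ref{exist} and $N$ large. Fix a Steiner system on $n$ points, let $\mathcal Z$ be the torus \eqref{torus}, and set $A_z=A_{\Omega_z}$, using \eqref{omz} and Theorem~\ref{exist}. Then $z\mapsto A_z$ is an embedding, because $x_+\ne x_-$. We have
\[
\dim\mathcal Z=n(n-13)/12=N^2/192+O(N),\qquad\dim G\le4N^2+2N,
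\]
and so $\dim\mathcal Z\ge(\dim G)/800$ for large $N$. For compact $G$, assertions (i) and (iii) are now immediate.

The pairing \eqref{pair} commutes with complexification. The complex-linear extension of $A_z$ thus satisfies \eqref{rf0} with $R=5A_z/36$, and defines a holomorphic Einstein metric on $\f g^\C$. Passing to the underlying real Lie algebra replaces both $Q$ and the trace in \eqref{pair} by twice their real parts, so it does not change the pairing of complex-linear operators. This gives (i) and (iv) for complex $G$; cf.\ \cite[Section 13]{DG}.

Every real form of $\f g^\C$ is isomorphic to $\f g^+\oplus\mathrm i\f g^-$, where $\f g^\pm$ are the eigenspaces of an involutive automorphism $\vartheta$ of $\f g$. If $\vartheta$ commutes with $A_z$, then $A_z$ preserves the real form, and defines on it an Einstein metric with the same constant. By Cartan's classification, the following choices of $\vartheta$ cover all noncompact real forms.
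\begin{enumerate}
\item[(a)] For $\f{so}(N-q,q)$, $\f{su}(N-q,q)$ and $\f{sp}(N-q,q)$, with $q\le N/2$: conjugation by $\operatorname{diag}(\Id_{N-q},-\Id_q)$. Since $q\le l$, it acts trivially on $\f k$.
\item[(b)] For $\f{sl}(N,\R)$ and $\f{sp}(N,\R)$: an element of order two in $\operatorname{Aut}\F$.
\item[(c)] For $\f{so}^*(N)$, with $N$ even: conjugation by $I\oplus I'$, where $I'$ is an orthogonal complex structure on $\R^l$.
\item[(d)] For $\f{sl}(N/2,\HH)$: the conjugation in (c) followed by entrywise complex conjugation.
\end{enumerate}
Each of them preserves all the summands \eqref{eight}. Each also commutes with $J_\Omega$, since it acts on $\f p$ as $\Id$ in (a) and (b), and as $-\Id$ in (c) and (d). This proves (i) for all $G$.

\section{Proof of Theorem~\ref{main}, second part}\label{ineq}

It remains to establish (ii). The metrics $\gamma_z$ share a nonzero Einstein constant, so a local homothety between two of them is a local isometry. By Lemma~\ref{fin}, it is enough to show that an orbit $\mathcal O$ of the adjoint group of $\f g^\C$, acting by conjugation on operators, contains $A_z$ for only finitely many $z\in\mathcal Z$.

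The orbit $\mathcal O$ is a smooth, locally closed algebraic subvariety, and so $\{z:A_z\in\mathcal O\}$ is semi-algebraic. If this set were infinite, it would contain a smooth arc with $\dot z\ne0$. At a point of the arc,
\begin{equation}\label{tan}
\dot A_z=[\ad Y,A_z]\quad\text{for some }Y\in\f g^\C .
\end{equation}
Now $A_z$ is the sum of a fixed element of $\mathcal A$ and $(x_+-x_-)J_\Omega/2$, with $\Omega=\Omega_z$. Its components have charges $0,\pm4$, while those of $Y$ have charges $0,\pm1,\pm2$. The charge $4$ part of \eqref{tan} therefore reads
\[
J^+_{\dot\Omega}=[\ad Y_0,J^+_\Omega],
\]
where $Y_0$ is the charge $0$ part of $Y$. Write $Y_0=Y'+Y''$, with $Y'\in\f u(n)^\C=\f{gl}(n,\C)$ and $Y''\in(\f s\oplus\f l)^\C$. Since $[\f s\oplus\f l,\f p]\subset\f s$, multiplying on both sides by $P_{\f p}$ eliminates $Y''$. We are left with $\dot\Omega=Y'\Omega$. By Lemma~\ref{trans}, $\dot z=0$. This contradiction completes the proof.

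\section{Proof of Theorem~\ref{orth}}\label{so}

Let $\F=\R$ and $l=0$, so that the summands are $\f x,\f u,\f p_\pm$, and $\nu=1/[n(n-1)]$. The argument of Section~\ref{ineq} applies to any solution with $x_+\ne x_-$ and nonzero Einstein constant. We thus only need to find one Lorentzian solution with $x_+\ne x_-$ and positive Einstein constant.

On $\f u(n)$, the form $Q$ is $-4(n-1)$ times the complex trace form. The Casimir operator $-\sum_ee^2$ of $\f u(n)$ hence acts on $\Lambda^k\C^n$ as $k(n+1-k)/[4(n-1)]$. For $k=2$ and $k=4$ this equals $1/2$ and $(n-3)/(n-1)$. With $P=P_{\f x}+P_{\f u}$, formula \eqref{cas} gives $P\sh P_{\f p}=P_{\f p}/2$ and
\[
-\tfrac{n-3}{n-1}\,J=\textstyle\sum_e[\ad e,[\ad e,J]]=-J+2P\sh J,
\]
so that $P\sh J=J/(n-1)$. Subtracting $P_{\f x}\sh P_{\f p}=\nu P_{\f p}$ and $P_{\f x}\sh J=-\nu J$, we obtain $s_{+\f u+}\pm s_{+\f u-}$. The symmetry of $d_is_{ijk}$, and $\sum_{j,k}s_{ijk}=1$, then yield the following values of $4(n-1)s_{ijk}$:
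\[
\begin{array}{c|c|c|c|c|c|c}
+\f u+&+\f u-&+\f x-&\f u\f u\f u&\f u{+}{+}&\f u{+}{-}&\f x{+}{-}\\ \hline
n+1&(n+1)(n-4)/n&4/n&2n&n/2&(n-4)/2&2(n-1)
\end{array}
\]
All other nonzero constants arise from these by interchanging $j$ with $k$, or $+$ with $-$.

Set $x_{\f u}=t$, $x_{\f x}=-\tau$, $x_\pm=e^{\pm\ve}$ and $\sigma=\sinh^2\ve$. By \eqref{ri}, for $\sigma>0$ the equation $r_+=r_-$ is equivalent to
\begin{equation}\label{tau}
\frac8{n\tau}=(n+1)\Bigl(t+\frac{2(n-4)}{nt}\Bigr)-\frac{2(n-1)}{\sqrt{1+\sigma}} .
\end{equation}
The quantities $r_{\f u}$, $(r_++r_-)/2$ and $r_{\f x}$, multiplied by $4(n-1)$, are
\begin{align*}
L_1&=2n/t+(2n-4)t+\sigma\,[\,2nt-4(n-4)/t\,],\\
L_2&=8(n-1)\sqrt{1+\sigma}-4(n+1)(n-2)t/n-4(n+1)t\sigma+8\tau/n,\\
L_3&=4(n-1)(4\sigma/\tau-\tau).
\end{align*}
We use \eqref{tau} to define $\tau$ on the rectangle $1/2\le t\le2$, $0\le\sigma\le1/50$. Since $n\ge16$, the expression in large parentheses is at least $\sqrt6$, and the right-hand side of \eqref{tau} exceeds $11$. Thus $\tau$ is continuous and $0<\tau<1/20$. On the whole rectangle, $0<L_1<5.1\,n$. On its four sides we have
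\[
\begin{array}{ll}
\sigma=0:&L_3<0<L_1,\\[2pt]
\sigma=1/50:\quad&L_3>6(n-1)>L_1,\\[2pt]
t=1/2:&L_2>6(n-1)-(n+1)/25>5n-2\ge L_1,\\[2pt]
t=2:&L_2<n<5n-8\le L_1 .
\end{array}
\]
By the Poincar\'e--Miranda theorem, $L_2-L_1$ and $L_3-L_1$ have a common zero in the rectangle. The first line shows that $\sigma>0$ there. At this point all the $r_i$ are equal and positive, $x_{\f x}<0$, the other $x_i$ are positive, and $x_+\ne x_-$. This proves Theorem~\ref{orth}.

\end{document}
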